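\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newcommand{\F}{\mathbb{F}}
\newcommand{\subs}{\subseteq}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\nul}{\operatorname{nul}}
\newcommand{\bias}{\operatorname{bias}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\del}{\operatorname{del}}
\newcommand{\abso}{\operatorname{abs}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}

\begin{document}

\title{Tight Bounds for Evaluating Interlace Polynomials on Graphs of
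Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bläser and Hoffmann evaluate Courcelle's multivariate interlace
polynomial of an $n$-vertex graph with $2^{3k^2+O(k)}n$ arithmetic
operations, given a tree decomposition of width $k$. We lower this bound
to $2^{k^2/2+O(k)}n$ and determine when it can be lowered further. Let
$t$ be the ratio of the nullity variable to the rank variable. If $t$ is
one of $1,\pm2,\pm4,\pm8,\ldots$, then $t^{2k}\poly(k)\,n$ operations
suffice. For every rational $t\neq1$, improving the applicable constant
(the $1/2$ in the exponent, or the base $t^2$) would allow the satisfying
assignments of arbitrary Boolean formulas to be counted exponentially
faster than by enumeration. For dynamic programming with linear tables,
the constant $1/2$ is optimal without any hypothesis. We also obtain the
bound $2^{k^2+O(k)}n$ for rank decompositions of width $k$, which answers
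a question of Bläser and Hoffmann.
\end{abstract}

\section{Introduction}

Arratia, Bollobás, and Sorkin arrived at the interlace polynomial by way
of counting Euler circuits for a problem in DNA sequencing \cite{ABS1}.
The polynomial was then recognized as a Tutte--Martin polynomial of an
isotropic system \cite{Bou87,Bou05}. It also received a closed form, a
sum over induced subgraphs in which the $GF(2)$-nullity of the adjacency
matrix appears as an exponent \cite{AH}.

Several generalizations start from this closed form, among them the
two-variable polynomial $q(G;x,y)$ \cite{ABS2}. We work with Courcelle's
multivariate interlace polynomial $C(G)$ \cite{Cou}
(Definition~\ref{def:C}), of which $q$ is a specialization. It has two
weights $x_a,y_a$ for each vertex $a$, a variable $u$ that records rank,
and a variable $v$ that records nullity. Since already $q$ is
$\mathsf{\#P}$-hard to evaluate at almost every point \cite{BH08}, it is
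natural to ask how the cost of evaluation depends on the width of the
graph.

\subsection{Results and Related Work}

Courcelle proved by logical methods that evaluating $C(G)$ is fixed
parameter tractable with respect to cliquewidth \cite{Cou}. Bläser and
Hoffmann \cite{BH11} gave a direct algorithm that uses $2^{3k^2+O(k)}n$
arithmetic operations on a tree decomposition of width $k$. We know of no
later improvement, and of no lower bound that explains the square in the
exponent.

Our main algorithm uses
\[2^{k^2/2+O(k)}\cdot n\]
operations at every evaluation point (Theorem~\ref{thm:main}). Call a
number \emph{exceptional} if it lies in $\{1,\pm2,\pm4,\pm8,\ldots\}$;
note that $0$ and $-1$ are not exceptional. If $t=v/u$ is exceptional,
the square disappears and $t^{2k}\poly(k)\,n$ operations suffice
(Theorem~\ref{thm:exceptional}).

Both bounds are tight in the following sense. Fix any rational $u\neq0$
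and $v\neq u$. An algorithm with running time
$2^{(1/2-\eps)k^2}n^{O(1)}$ for non-exceptional $t$, or
$(t^2-\eps)^kn^{O(1)}$ for exceptional $t$, would count the satisfying
assignments of any Boolean formula $\psi$ with $N$ variables in time
$2^{(1-\delta)N}|\psi|^{O(1)}$ for some $\delta>0$
(Theorem~\ref{thm:lower}). Outside three curves, this remains true for
the unweighted polynomial $q$ (Corollary~\ref{cor:unweighted}). For
non-exceptional $t$ we also show, with no hypothesis, that every linear
summary of one side of a $k$-vertex separator needs $2^{k^2/2-O(k)}$
entries (Theorem~\ref{thm:rank}).\footnote{Recent preprints
\cite{OAI,Cla} report that the exponential time hypothesis is false. We
use neither this hypothesis nor its strong form for bounded clause width.
Theorem~\ref{thm:lower} is a reduction, and its conclusion would in
particular refute the hypothesis that CNF-SAT with \emph{unbounded}
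clause width has no $2^{(1-\delta)N}|\psi|^{O(1)}$ algorithm. That
hypothesis is still open, see the discussion in \cite{GMO}.}

Finally, Bläser and Hoffmann ask whether rank decompositions support the
computation of $C(G)$ \cite[Section~8]{BH11}. They do: width $k$ gives
$2^{k^2+O(k)}n$ operations, and $2^{k^2/2+O(k)}n$ if the decomposition is
linear (Theorem~\ref{thm:rw}).

The work closest to our algorithm, besides \cite{BH11}, is that of Perles
and Weinstein on minrank \cite{PW2}. They describe an eliminated block of
a general matrix by a linear relation on the bag, and they join tables of
such relations by restriction sums followed by additive convolutions.
Over $GF(2)$, a bag of $b$ vertices has $\Theta(2^{b^2})$ relations. They
do not evaluate interlace polynomials, but our profiles are the symmetric
case of their relations, and our join has the same two stages. We claim
no novelty for this pattern, which also has roots in subset convolution
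\cite{BHKK} and in Fourier transforms on inverse semigroups \cite{Mal}.
The relations that occur in the symmetric case are maximal isotropic
subspaces, as in Bouchet's theory \cite{Bou87}.

The idea of storing $\Theta(k^2)$ Boolean variables in a cut of width $k$
appears in lower bounds for rankwidth \cite{BKN} and for matrix
completion \cite{PW2}. For the Tutte polynomial, Mannens and Nederlof
classified integer evaluation points by their dependence on treewidth
\cite{MN}. Our results give a classification of this kind for the
interlace polynomial.

\subsection{Obstacles}

The constant $3$ in \cite{BH11} has two sources. A state of that
algorithm, called a scenario, consists of a symmetric matrix and a list
of independent vectors, which together take about $3k^2/2$ bits. A join
node then inspects all pairs of states. We have to remove both the
redundancy in the states and the enumeration of pairs.

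The lower bound meets different difficulties. In matrix completion, the
entries of the matrix are chosen freely and can serve as Boolean
variables. In $C(G)$ the edges are fixed and only vertices are chosen.
Moreover, a gadget that tries to inspect an entry of a partly eliminated
matrix will in general change that matrix. Finally, any reduction must
break down at exactly the exceptional ratios, since there the problem is
easier. We deal with all three points by placing the Boolean variables in
the Fourier transform of the table.

\subsection{Outline}

After fixing notation in Section~\ref{sec:prelim}, we motivate and count
profiles in Section~\ref{sec:idea}. Section~\ref{sec:bordered} attaches
a profile to each matrix, and Section~\ref{sec:ops} follows it through
the nodes of a tree decomposition. The main algorithm is in
Section~\ref{sec:algo}, and exceptional points and rank decompositions
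are treated in Section~\ref{sec:variants}. Section~\ref{sec:lower} proves
the lower bounds, and Section~\ref{sec:open} lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

Graphs are undirected and may have loops but no parallel edges. We write
$\F=GF(2)$ and $e_a$ for unit vectors. The rank $\rk$ and the nullity
$\nul$ of a graph are those of its adjacency matrix over $\F$. The graph
$G\nabla B$ arises from $G$ by adding a loop at each unlooped vertex of
$B$ and removing the loop at each looped one. We put
$x_A=\prod_{a\in A}x_a$ and $0^0=1$.

\begin{defi}[Courcelle \cite{Cou}]
\label{def:C}
For a graph $G=(V,E)$, let
\[
C(G)=\sum_{\substack{A,B\subs V\\A\cap B=\emptyset}}x_Ay_B\,
u^{\rk((G\nabla B)[A\cup B])}\,v^{\nul((G\nabla B)[A\cup B])}.
\]
\end{defi}

Setting all $x_a=1$ and all $y_a=0$ gives $q(G;u+1,v+1)$. We evaluate
$C(G)$ over a field of characteristic $0$ and count arithmetic operations
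in this field. Indexing our tables takes a further $\poly(k)$ steps per
operation.

\subsection{Tree Decompositions}

We use the standard notion of a tree decomposition with bags $X_i$; its
width is $\max_i|X_i|-1$. Given decompositions are assumed to have $O(n)$
nodes, $n=|V|$. One of width $k$ can be made \emph{nice}, with the same
width and $O(kn)$ nodes, in time $\poly(k)\,n$ \cite[Chapter~7]{CFK}.
Then the tree is rooted, the root and the leaves have empty bags, and
every non-leaf node $i$ has one of three types:
\begin{itemize}
\item a \emph{join} node has two children, both with bag $X_i$;
\item an \emph{introduce} node has one child $j$, with
$X_j=X_i\setminus\{a\}$ for some $a\in X_i$;
\item a \emph{forget} node has one child $j$, with $X_j=X_i\cup\{a\}$ for
some $a\notin X_i$.
\end{itemize}
Let $V_i$ be the set of vertices that occur below $i$ but not in $X_i$.
All their neighbors lie in $V_i\cup X_i$.

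\subsection{Quadratic Forms}

A quadratic form on $\F^X$, with $X$ ordered, is a function
$Q(z)=\sum_{a\le b}q_{ab}z_az_b$. Its polar form is the bilinear form
$Q(z,z')=Q(z+z')+Q(z)+Q(z')$. Thus $q_{aa}=Q(e_a)$, and
$q_{ab}=Q(e_a,e_b)$ for $a<b$. We call $Q$ \emph{nondegenerate} if the
radical $R$ of its polar form is zero.

The number $\bias(Q)=\sum_z(-1)^{Q(z)}$ is multiplicative under
orthogonal sums. We have $\bias(Q)^2=2^{|X|}\sum_{z\in R}(-1)^{Q(z)}$,
and $Q$ is additive on $R$. Hence a form of bias $\pm2^{|X|/2}$ is
nondegenerate.

For a symmetric $X\times X$ matrix $M=(m_{ab})$ over $\F$ we put
\[\langle Q,M\rangle=\sum_{a\le b}q_{ab}m_{ab},
\qquad\text{so that}\qquad \langle Q,ww\tr\rangle=Q(w).\]
The maps $M\mapsto(-1)^{\langle Q,M\rangle}$ are exactly the characters
of the additive group of symmetric matrices.

\section{Idea}
\label{sec:idea}

Suppose that a set $S$ of chosen vertices meets the rest of the graph
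only through a bag $X$ of size $b$. If the adjacency matrix of $S$ is
invertible, its effect on $X$ is a Schur complement. This is a symmetric
matrix and takes $b(b+1)/2$ bits. If it is singular, its kernel imposes
linear conditions on $\F^X$, and we must record the subspace $U$ on which
they hold. In return, the Schur complement matters only on $U$. The
saving outweighs the cost of describing $U$.

\begin{defi}[Profile]
A \emph{profile} of a finite set $X$ is a pair $\sigma=(U,\beta)$, where
$U$ is a subspace of $\F^X$ and $\beta$ is a symmetric bilinear form on
$U$. Its \emph{codimension} is $c(\sigma)=|X|-\dim U$. The set of all
profiles of $X$ is denoted by $\PP(X)$.
\end{defi}

\begin{lem}
\label{lem:count}
If $|X|=b$, then $|\PP(X)|<8\cdot2^{b(b+1)/2}$.
\end{lem}

\begin{proof}
The number of subspaces of codimension $c$ is at most
$2^{c(b-c)}\prod_{i\ge1}(1-2^{-i})^{-1}<4\cdot2^{c(b-c)}$. Each carries
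$2^{(b-c)(b-c+1)/2}$ symmetric forms. The two exponents add up to
$b(b+1)/2-c(c+1)/2$, and $\sum_{c\ge0}2^{-c(c+1)/2}<2$.
\end{proof}

We store $U$ by its reduced echelon basis and $\beta$ by its Gram matrix
in this basis. A join will intersect the subspaces and add the forms.
Tables indexed by profiles therefore form a commutative algebra, and the
algorithm amounts to multiplying quickly in it.

The lower bounds use the same algebra. The profiles with $U=\F^X$ span a
group algebra whose characters are the quadratic forms $Q$. Gadgets act
on a character by multiplication, so they can test the coefficients of
$Q$ any number of times without changing them.

\section{Bordered Matrices}
\label{sec:bordered}

A \emph{bordered matrix} is a symmetric matrix $M$ over $\F$ whose index
set is divided into an \emph{interior} $S$ and a \emph{border} $X$. For
$\xi\in\F^{S\cup X}$, let $\xi_S$ and $\xi_X$ denote its two parts. Put
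\[Z(M)=\{\xi\mid(M\xi)_S=0\}.\]
For $\xi,\xi'\in Z(M)$, the value $\xi\tr M\xi'=\xi_X\tr(M\xi')_X$
depends on $\xi$ only through $\xi_X$. By symmetry the same is true for
$\xi'$. This justifies the following definition.

\begin{defi}
The \emph{profile of $M$} is $\sigma(M)=(U,\beta)$, where
$U=\{\xi_X\mid\xi\in Z(M)\}$ and $\beta(\xi_X,\xi'_X)=\xi\tr M\xi'$ for
$\xi,\xi'\in Z(M)$. The \emph{interior rank} $r(M)$ is the rank of the
$S\times S$ block. The \emph{defect} is
$d(M)=\dim\{\xi\mid\xi_X=0,\ M\xi=0\}$.
\end{defi}

If the border is empty, $r(M)$ and $d(M)$ are the rank and the nullity of
$M$. Every profile $(U,\beta)$ occurs: let the $S\times S$ block be zero,
let the rows of the $S\times X$ block be a basis of $U^\perp$, and let
the $X\times X$ block extend $\beta$.

With a profile $\sigma=(U,\beta)$ we associate the subspace
\[L(\sigma)=\{(z,\eta)\in U\times\F^X\mid
\eta\tr z'=\beta(z,z')\text{ for all }z'\in U\}.\]
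It has dimension $\dim U+c(\sigma)=|X|$. Each of $\sigma$ and $L(\sigma)$
can be computed from the other by Gaussian elimination.

\begin{lem}
\label{lem:basic}
Let $M$ be a bordered matrix with profile $\sigma$.
\begin{enumerate}
\item[(a)] $|S|=r(M)+c(\sigma)+d(M)$.
\item[(b)] The map $\xi\mapsto(\xi_X,(M\xi)_X)$ sends $Z(M)$ onto
$L(\sigma)$, and its kernel has dimension $d(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
The columns indexed by $S$ have rank $|S|-d(M)$. By symmetry so do the
rows, and hence $\dim Z(M)=|X|+d(M)$. The projection of $Z(M)$ onto $U$
has a kernel of dimension $|S|-r(M)$. Comparing dimensions gives (a). The
map in (b) takes values in $L(\sigma)$ by the definition of $\beta$, and
its kernel is the space that defines $d(M)$. Its image thus has dimension
$|X|$ and is all of $L(\sigma)$.
\end{proof}

\section{Profiles and Nice Tree Decompositions}
\label{sec:ops}

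Let $M_1$ and $M_2$ have the same border and disjoint interiors. We write
$M_1\oplus M_2$ for their sum after padding both with zeros to the union
of the index sets. For profiles $\sigma_j=(U_j,\beta_j)$ we put
$\sigma_1\wedge\sigma_2=(U_1\cap U_2,\beta_1+\beta_2)$, with both forms
restricted to the intersection.

\begin{lem}[Join]
\label{lem:join}
Let $\sigma_j=\sigma(M_j)$. Then $M=M_1\oplus M_2$ has profile
$\sigma_1\wedge\sigma_2$, interior rank $r(M_1)+r(M_2)$, and defect
\[d(M_1)+d(M_2)+c(\sigma_1)+c(\sigma_2)-c(\sigma_1\wedge\sigma_2).\]
\end{lem}

\begin{proof}
A vector lies in $Z(M)$ exactly if its two restrictions lie in $Z(M_1)$
and $Z(M_2)$, and the form of $M$ is the sum of the two forms. This gives
the profile. The interior block of $M$ is block diagonal, which gives the
rank. The defect follows from Lemma~\ref{lem:basic}(a).
\end{proof}

\begin{lem}[Introduce vertex]
\label{lem:introduce}
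Adding a border index $a$ with zero row and column changes neither $r$
nor $d$. It replaces $U$ by $U\oplus\F e_a$, and extends $\beta$ by
$\beta(e_a,\cdot)=0$.
\end{lem}

\begin{proof}
The new coordinate is unconstrained in $Z(M)$ and does not occur in
$\xi\tr M\xi'$.
\end{proof}

There are two ways to remove an index $a$ from the border. We can
\emph{delete} its row and column, or we can \emph{absorb} it into the
interior.

\begin{lem}[Forget vertex]
\label{lem:forget}
Let $M'$ arise from $M$ by deleting or absorbing $a\in X$. Put
$X'=X\setminus\{a\}$, $L=L(\sigma(M))$, and $L'=L(\sigma(M'))$.
\begin{enumerate}
\item[(a)] If $a$ is deleted, then
$L'=\{(z_{X'},\eta_{X'})\mid(z,\eta)\in L,\ z_a=0\}$. The defect grows by
$1$ if $(0,e_a)\in L$ and is unchanged otherwise.
\item[(b)] If $a$ is absorbed, then
$L'=\{(z_{X'},\eta_{X'})\mid(z,\eta)\in L,\ \eta_a=0\}$. The defect grows
by $1$ if $(e_a,0)\in L$ and is unchanged otherwise.
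\end{enumerate}
In both cases, $r(M')-r(M)$ is nonnegative and is determined by
$\sigma(M)$.
\end{lem}

\begin{proof}
The space $Z(M')$ is cut out of $Z(M)$ by the equation $\xi_a=0$ in case
(a) and by $(M\xi)_a=0$ in case (b). So Lemma~\ref{lem:basic}(b) gives
$L'$. Under the map of that lemma, the space that defines $d(M')$ is the
preimage of $L\cap\F(0,e_a)$ in case (a) and of $L\cap\F(e_a,0)$ in case
(b). This gives the defect. The old interior block is a submatrix of the
new one, so its rank cannot drop, and Lemma~\ref{lem:basic}(a) determines
the change.
\end{proof}

\begin{defi}[Profile algebra]
Let $\cA(X)$ be the vector space with basis $\PP(X)$ and with the product
\[\sigma_1\sigma_2=
v^{\,c(\sigma_1)+c(\sigma_2)-c(\sigma_1\wedge\sigma_2)}\;
\sigma_1\wedge\sigma_2.\]
For a bordered matrix $M$, put $[M]=u^{r(M)}v^{d(M)}\sigma(M)\in\cA(X)$.
For a symmetric $X\times X$ matrix $N$, let $T_N$ be the profile
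$(\F^X,N)$.
\end{defi}

The exponent of $v$ is nonnegative. The product is commutative and
associative, with unit $1=T_0$. Lemma~\ref{lem:join} says that
$[M_1\oplus M_2]=[M_1][M_2]$. In particular, adding $N$ to the
$X\times X$ block of $M$ multiplies $[M]$ by $T_N$.

By Lemmas~\ref{lem:introduce} and \ref{lem:forget}, there are linear maps
$\intr_a$, $\del_a$, and $\abso_a$ that send $[M]$ to $[M']$, where $M'$
arises by introducing, deleting, or absorbing $a$. Each sends a profile
to a single profile times a monomial in $u$ and $v$. Both are computable
in $\poly(|X|)$ steps.

\section{The Algorithm}
\label{sec:algo}

Algorithm~\ref{alg:main} computes one element $f_i\in\cA(X_i)$ for each
node $i$ of a nice tree decomposition of width $k$. Suppose that $a$ is
forgotten at a node with child $j$. Then $N_a$ denotes the
$X_j\times X_j$ matrix that agrees with the adjacency matrix of $G$ in
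row and column $a$ and is zero elsewhere, and $N'_a=N_a+e_ae_a\tr$.

\begin{algorithm}
\caption{Evaluation in the profile algebra.}
\label{alg:main}
\begin{algorithmic}[1]
\ForAll{nodes $i$, children before parents}
  \If{$i$ is a leaf}
    \State $f_i\gets1$
  \ElsIf{$i$ joins $j_1$ and $j_2$}
    \State $f_i\gets f_{j_1}f_{j_2}$ \Comment{Lemma~\ref{lem:product}}
  \ElsIf{$i$ has child $j$ and introduces $a$}
    \State $f_i\gets\intr_a(f_j)$
  \ElsIf{$i$ has child $j$ and forgets $a$}
    \State $f_i\gets\del_a(f_j)+x_a\abso_a(T_{N_a}f_j)
            +y_a\abso_a(T_{N'_a}f_j)$
  \EndIf
\EndFor
\State \Return the only coefficient of $f_{\mathrm{root}}$
\end{algorithmic}
\end{algorithm}

\subsection{Interlace Polynomial Parts}

For disjoint $A,B\subs V_i$, take the adjacency matrix of
$(G\nabla B)[A\cup B\cup X_i]$ and replace its $X_i\times X_i$ block by
zero. Call the result $M_i(A,B)$, with interior $A\cup B$ and border
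$X_i$.

\begin{lem}
\label{lem:parts}
For every node $i$, the algorithm computes
\begin{equation}
\label{eq:parts}
f_i=\sum_{\substack{A,B\subs V_i\\A\cap B=\emptyset}}x_Ay_B\,[M_i(A,B)].
\end{equation}
In particular, it returns $C(G)$.
\end{lem}

\begin{proof}
We use induction, the leaves being trivial. At a join node, $V_i$ is the
disjoint union of $V_{j_1}$ and $V_{j_2}$, with no edges between them.
The pairs $(A,B)$ thus split into two independent pairs, and
$M_i(A,B)=M_{j_1}(A_1,B_1)\oplus M_{j_2}(A_2,B_2)$. At an introduce node,
$V_i=V_j$ and $a$ has no neighbor in this set, so $M_j(A,B)$ gains a zero
row and column.

At a forget node, $V_i=V_j\cup\{a\}$. Let $A,B\subs V_j$. Deleting $a$
from $M_j(A,B)$ gives $M_i(A,B)$. Adding $N_a$ and absorbing $a$ gives
$M_i(A\cup\{a\},B)$, and the same with $N'_a$ gives $M_i(A,B\cup\{a\})$.
These are the three terms in the algorithm. At the root the border is
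empty, and \eqref{eq:parts} is Definition~\ref{def:C}.
\end{proof}

\subsection{Join Nodes}

\begin{lem}
\label{lem:product}
If $|X|=b$, two elements of $\cA(X)$ can be multiplied with
$2^b\poly(b)\,|\PP(X)|$ arithmetic operations. The only divisors are
integer constants.
\end{lem}

\begin{proof}
We first ignore the power of $v$ and compute $f\wedge g$, the bilinear
extension of $\wedge$. Write $(W,\gamma)\le(U,\beta)$ if $W\subs U$ and
$\gamma=\beta|_W$. Let $f(\sigma)$ be the coefficient of $\sigma$ in $f$,
and put $\widehat f(\tau)=\sum_{\sigma\ge\tau}f(\sigma)$. We have
$(W,\gamma)\le\sigma_1\wedge\sigma_2$ exactly if $W$ lies in both $U_1$
and $U_2$ and $\beta_1|_W+\beta_2|_W=\gamma$. Therefore
\[\widehat{f\wedge g}\,(W,\gamma)=\sum_{\gamma_1+\gamma_2=\gamma}
\widehat f(W,\gamma_1)\,\widehat g(W,\gamma_2).\]
For each $W$, this is a convolution over an elementary abelian $2$-group
of rank at most $b(b+1)/2$. The fast Walsh--Hadamard transform computes
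all these convolutions with $\poly(b)\,|\PP(X)|$ operations in total.

It remains to compute the map $f\mapsto\widehat f$ and its inverse. Let
$(Rf)(\tau)$ be the sum of $f(\sigma)$ over those $\sigma\ge\tau$ with
$c(\sigma)=c(\tau)-1$. A profile $(U,\beta)$ contributes to one $\tau$
for each hyperplane of $U$. So $R$ can be applied with at most
$2^b|\PP(X)|$ additions. If $(W,\gamma)\le(U,\beta)$ and $\dim U/W=j$,
the saturated chains between the two profiles correspond to the complete
flags of $U/W$. Their number is $\phi_j=\prod_{i=1}^j(2^i-1)$. Hence
\[\widehat f=(1+R')f,\qquad\text{where }R'=\sum_{j=1}^bR^j/\phi_j.\]
As $R^{b+1}=0$, the inverse of $1+R'$ is $\sum_{j=0}^b(-R')^j$. Both
directions thus take $O(b^2)$ applications of $R$.\footnote{Faster
transforms on subspace lattices are known \cite{PW1}. The elementary one
suffices here, since a factor $2^b$ does not affect our bound.}

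To restore the power of $v$, split $f=\sum_cf^{(c)}$ and
$g=\sum_cg^{(c)}$ according to codimension. For each pair $(c_1,c_2)$,
compute $f^{(c_1)}\wedge g^{(c_2)}$. It is supported on profiles $\sigma$
with $c(\sigma)\le c_1+c_2$. Multiply the coefficient of each such
$\sigma$ by $v^{c_1+c_2-c(\sigma)}$, and add the $(b+1)^2$ results.
\end{proof}

\subsection{Running Time}

There are $O(kn)$ nodes, and each bag has at most $k+1$ vertices. An
introduce or forget node takes $\poly(k)$ steps per profile. A join node
is covered by Lemma~\ref{lem:product}. By Lemma~\ref{lem:count}, every
node therefore costs $2^{k^2/2+O(k)}$ operations.

Suppose that the inputs are rationals of bit length at most $\ell$. By
\eqref{eq:parts}, a table entry is a sum of at most $3^n$ monomials. All
these monomials have a common denominator of $O(\ell n)$ bits, so the
entries have bit length $O(\ell n)$. Every intermediate value is a linear
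combination of products of at most two entries and $O(k)$ inputs. Its
coefficients, written over a common denominator, have $\poly(k)$ bits. We
have proved our main theorem.

\begin{thm}
\label{thm:main}
Given a graph $G$ with $n$ vertices and a tree decomposition of width
$k$, Algorithm~\ref{alg:main} evaluates $C(G)$ at any point with
$2^{k^2/2+O(k)}\cdot n$ arithmetic operations. It divides only by integer
constants, and so it also yields an arithmetic circuit of this size for
$C(G)$ over $\mathbb Q$. On rational inputs of bit length at most $\ell$,
all operands have bit length $O(\ell n)+\poly(k)$.
\end{thm}

The case $v=0$, which needs a modified algorithm in \cite{BH11}, is
included.

\section{Variants of the Algorithm}
\label{sec:variants}

\subsection{Exceptional Points}

If $u=0$, only pairs $(A,B)$ with a zero adjacency matrix contribute.
Then $C(G)$ is a weighted sum over independent sets, and the usual
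algorithm takes $2^k\poly(k)\,n$ operations. Now let $u\neq0$ and
$t=v/u$, so that
\begin{equation}
\label{eq:homogeneous}
u^{\rk(M)}v^{\nul(M)}=u^{|S|}\,t^{\nul(M)}
\end{equation}
for every $S\times S$ matrix $M$. For exceptional $t$, the last factor is
a Gauss sum. The two sums used below are classical, and a related
spectral view of interlace polynomials is due to Riera and Parker
\cite{RP}.

\begin{lem}
\label{lem:gauss}
Let $t=\pm2^m$ be exceptional. There is a quadratic form $\kappa$ of bias
$t$ on $\Sigma=\F^{2m}$ with the following property. For $s\in\Sigma^S$,
put $Q_s(z)=\kappa(\sum_{a\in S}z_as_a)$. Then every symmetric
$S\times S$ matrix $M$ satisfies
\[\sum_{s\in\Sigma^S}(-1)^{\langle Q_s,M\rangle}=t^{|S|+\nul(M)}.\]
\end{lem}

\begin{proof}
Explicitly,
$\langle Q_s,M\rangle=\sum_am_{aa}\kappa(s_a)+\sum_{a<b}m_{ab}\kappa(s_a,s_b)$.
The left hand side is multiplicative under orthogonal sums of forms
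$\kappa$, and $t=1$ is trivial. So it suffices to treat $t=2$ and $t=-2$.

For $t=2$, let $\kappa(p,p')=pp'$ be the product of the two coordinates
of $\F^2$. Writing $s$ as a pair of vectors $p,p'\in\F^S$, we get
$\langle Q_s,M\rangle=p\tr Mp'$. The sum over $p$ is $2^{|S|}$ if
$Mp'=0$, and zero otherwise.

For $t=-2$, identify $\Sigma$ with $GF(4)$ and let $\kappa(s)=\bar ss$,
where $\bar s=s^2$. Its bias is $1-3=-2$. Now
$\langle Q_s,M\rangle=\bar s\tr Ms$ is a Hermitian form of rank $\rk(M)$.
In a suitable basis it is a sum of $\rk(M)$ terms $\bar s_as_a$. The sum
therefore equals $(-2)^{\rk(M)}4^{\nul(M)}=(-2)^{|S|+\nul(M)}$.
\end{proof}

\begin{thm}
\label{thm:exceptional}
Fix an exceptional $t$. Given a tree decomposition of width $k$, we can
evaluate $C(G)$ at any point with $u\neq0$ and $v=tu$ using
$t^{2k}\poly(k)\,n$ arithmetic operations.
\end{thm}

\begin{proof}
Apply \eqref{eq:homogeneous} and Lemma~\ref{lem:gauss} to each term of
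$C(G)$, and extend $s$ by $s_a=0$ outside $A\cup B$. Exchanging the sums
gives
\[C(G)=\sum_{s\in\Sigma^V}\ \prod_{a\in V}\omega_a(s_a)
\prod_{ab\in E,\ a\neq b}(-1)^{\kappa(s_a,s_b)},\]
where, with $m_{aa}$ indicating a loop at $a$ and $\delta_0$ the
indicator function of $0\in\Sigma$,
\[\omega_a(s)=\delta_0(s)+\frac ut\,(-1)^{m_{aa}\kappa(s)}
\bigl(x_a+(-1)^{\kappa(s)}y_a\bigr).\]
This is a partition function with $|\Sigma|=t^2$ spins. The standard
dynamic program keeps one entry for each map $X_i\to\Sigma$. It
multiplies tables pointwise at a join. When $a$ is forgotten, it inserts
$\omega_a$ and the factors of the edges from $a$ to the bag, and sums
over $s_a$.
\end{proof}

\subsection{Rank Decompositions}

We regard a rank decomposition \cite{OS} as a rooted binary tree whose
leaves are the vertices of $G$. Let $V_i$ now denote the set of leaves
below node $i$. The width is the largest rank of a block
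$V_i\times(V\setminus V_i)$ of the adjacency matrix. The decomposition is
\emph{linear} if every inner node has a leaf as a child.

\begin{thm}
\label{thm:rw}
Given a rank decomposition of width $k$, we can evaluate $C(G)$ at any
point with $2^{k^2+O(k)}n$ arithmetic operations, after preprocessing in
time $\poly(n)$. If the decomposition is linear, $2^{k^2/2+O(k)}n$
operations suffice.
\end{thm}

\begin{proof}
Choose a matrix $P_i$ whose columns are a basis of the column space of
the block $V_i\times(V\setminus V_i)$. Its at most $k$ column indices
serve as the border. For disjoint $A,B\subs V_i$, let $M_i(A,B)$ have the
adjacency matrix of $(G\nabla B)[A\cup B]$ as its interior block, the
rows $A\cup B$ of $P_i$ as its interior-by-border block, and zero as its
border block. Define $f_i$ by \eqref{eq:parts}. The root again gives
$C(G)$, and at a leaf the sum has three terms.

Consider a node $0$ with children $1$ and $2$. The columns of the block
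$V_1\times V_2$ lie in the column space of $P_1$, and its rows lie in
that of $P_2$. So this block equals $P_1JP_2\tr$ for some $J$. Likewise,
the rows $V_j$ of $P_0$ form a matrix $P_jR_j$. The preprocessing
computes $J$, $R_1$, and $R_2$.

Fix $(A,B)$, and let $M_0,M_1,M_2$ be the corresponding matrices, with
profiles $\sigma_0,\sigma_1,\sigma_2$. Write a vector indexed like $M_0$
as $(p_1,p_2,z)$, and put $\eta_j=P_j\tr p_j$, with $p_j$ padded by
zeros. This vector is in $Z(M_0)$ exactly if
\[(p_1,J\eta_2+R_1z)\in Z(M_1)\quad\text{and}\quad
(p_2,J\tr\eta_1+R_2z)\in Z(M_2).\]
By Lemma~\ref{lem:basic}(b), the map
$(p_1,p_2,z)\mapsto(z,\eta_1,\eta_2)$ therefore sends $Z(M_0)$ onto
\[Y=\{(z,\eta_1,\eta_2)\mid(J\eta_2+R_1z,\eta_1)\in L(\sigma_1),\
(J\tr\eta_1+R_2z,\eta_2)\in L(\sigma_2)\},\]
with a kernel of dimension $d(M_1)+d(M_2)$. Next, the map
$(z,\eta_1,\eta_2)\mapsto(z,R_1\tr\eta_1+R_2\tr\eta_2)$ sends $Y$ onto
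$L(\sigma_0)$. Its kernel has dimension
$\Delta d=d(M_0)-d(M_1)-d(M_2)$. Thus $\sigma_0$ and $\Delta d$ can be
computed from $\sigma_1,\sigma_2$ in $\poly(k)$ steps. By
Lemma~\ref{lem:basic}(a), so can $\Delta r=r(M_0)-r(M_1)-r(M_2)$.

If $u\neq0$, we add $u^{\Delta r}v^{\Delta d}f_1(\sigma_1)f_2(\sigma_2)$
to $f_0(\sigma_0)$ for all pairs $(\sigma_1,\sigma_2)$. If $u=0$, the
tables contain only terms of interior rank zero, and we use only the
pairs with $\Delta r=0$. This is correct because $r(M_0)=0$ forces
$r(M_1)=r(M_2)=0$. By Lemma~\ref{lem:count} there are $2^{k^2+O(k)}$
pairs. If one child is a leaf, there are only $2^{k^2/2+O(k)}$.
\end{proof}

\section{Lower Bounds}
\label{sec:lower}

Fix rational numbers $u\neq0$ and $v$ with $t=v/u\neq1$. All our
instances have $y_a=0$, and we call $x_a$ the \emph{weight} of $a$. By
\eqref{eq:homogeneous}, rescaling the weights lets us assume $u=1$ and
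$v=t$, so that $C(G)=\sum_Ax_At^{\nul(G[A])}$.

\subsection{Gadgets}

A \emph{gadget} is a graph $\Gamma$ with a set $X$ of unlooped, pairwise
nonadjacent \emph{terminals} and with weights on its other vertices. Its
\emph{value} is
\[[\Gamma]=\sum_{A\subs V(\Gamma)\setminus X}x_A[M(A)]\in\cA(X),\]
where $M(A)$ is the adjacency matrix of $\Gamma[A\cup X]$ with border
$X$. By Lemma~\ref{lem:join}, gluing gadgets along their terminals
multiplies their values. We add isolated terminals whenever needed.

For $w\in\F^X$, abbreviate $T_w=T_{ww\tr}$. For $a\in X$, let
$T_a=T_{e_a}$ and let $K_a$ be the profile $(e_a^\perp,0)$. Then
\[T_NT_{N'}=T_{N+N'},\qquad T_w^2=1,\qquad T_aK_a=K_a,\qquad K_a^2=tK_a.\]
Let $\cG(X)$ be the span of all $T_N$. We identify
$F=\sum_NF_NT_N\in\cG(X)$ with the function
\[F(Q)=\sum_NF_N(-1)^{\langle Q,N\rangle}\]
on quadratic forms. This identification is injective, it turns products
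into pointwise products, and $T_w(Q)=(-1)^{Q(w)}$.

\begin{lem}[Eliminating a terminal]
\label{lem:eliminate}
Let $F_0,F_1\in\cG(X\setminus\{a\})$, viewed in $\cG(X)$ by padding
matrices with zeros.
\begin{enumerate}
\item[(a)] If $[\Gamma]=F_0+F_1T_a$, then turning $a$ into an unlooped
vertex of weight $-1$ gives a gadget of value $(1-t)F_0$.
\item[(b)] If $[\Gamma]=F_0+F_1K_a$, then turning $a$ into a looped
vertex of weight $-1$ gives a gadget of value $(t-1)F_1$.
\end{enumerate}
\end{lem}

\begin{proof}
The new value is $\del_a[\Gamma]-\abso_a[\Gamma]$ in case (a) and
$\del_a[\Gamma]-\abso_a(T_a[\Gamma])$ in case (b). Let $N$ vanish in row
$a$. The spaces $L(T_N)$, $L(T_NT_a)$, and $L(T_NK_a)$ are direct sums of
one and the same space on $X\setminus\{a\}$ with the line spanned by
$(e_a,0)$, $(e_a,e_a)$, and $(0,e_a)$, respectively. By
Lemma~\ref{lem:forget}, $\del_a$ sends the three profiles to $T_N$,
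$T_N$, $tT_N$, and $\abso_a$ sends them to $tT_N$, $T_N$, $T_N$. The new
values are thus $(F_0+F_1)-(tF_0+F_1)$ and $(F_0+tF_1)-(F_0+F_1)$.
\end{proof}

A \emph{literal} is a condition $Q(w)=0$ or $Q(w)=1$. We say that a
gadget \emph{realizes} a function of $Q$ if its value lies in $\cG(X)$
and is a nonzero multiple of that function.

\begin{lem}[Literals and clauses]
\label{lem:clause}
Each of the following is realized by a gadget with $O(1)$ nonterminal
vertices:
\begin{enumerate}
\item[(a)] any function of a single bit $Q(w)$ with nonzero rational
values;
\item[(b)] the indicator function of a disjunction of two literals.
\end{enumerate}
The weights do not depend on the vectors $w$ or on $X$.
\end{lem}

\begin{proof}
(a) Take one looped vertex of weight $\alpha$ whose neighborhood is the
support of $w$. The interior coordinate of a vector in $Z$ is $w\tr z$,
where $z$ is its border part, so the value is $1+\alpha T_w$. This
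function takes the values $1+\alpha$ and $1-\alpha$. Their ratio can be
any nonzero rational except $-1$, and two such gadgets give
$-1=2\cdot(-1/2)$.

(b) Add a new terminal $a$. Take a looped vertex $p$ of weight $\alpha$,
adjacent to $a$ and to the support of $w$. Take an unlooped vertex $p'$
of weight $\mu$, adjacent to $p$ and $a$. Choosing only $p$ contributes
$\alpha T_{w+e_a}$, and choosing only $p'$ contributes $\mu K_a$. If both
are chosen, the equations for $Z$ have the unique solution $\xi_p=z_a$,
$\xi_{p'}=w\tr z$ for each border part $z$. The form is then
\[\beta(z,z')=(w\tr z+z_a)z'_a+z_a\,w\tr z',\]
which is the form of $T_{w+e_a}T_w$. The value of this gadget is
therefore
\[1+\mu K_a+\alpha T_{w+e_a}(1+\mu T_w).\]
Glue two copies, one with $\alpha$ and one with $-\alpha$. The factor
$T_{w+e_a}$ disappears, and we obtain
\begin{equation}
\label{eq:H}
H=(1+\mu K_a)^2-\alpha^2(1+\mu T_w)^2.
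\end{equation}

The indicator functions of the two literals are
$g_j=(1-\epsilon_jT_{w_j})/2$ with $\epsilon_j\in\{1,-1\}$. For rationals
$\mu_1,\mu_2$ to be chosen below, put $\gamma_j=\mu_j(2+\mu_jt)$. Then
\begin{align*}
(1+\mu_jK_a)^2&=1+\gamma_jK_a=(1+\mu_jt)^2+\gamma_j(K_a-t),\\
(1+\mu_jT_{w_j})^2&=(1+\epsilon_j\mu_j)^2-4\epsilon_j\mu_jg_j.
\end{align*}
Use \eqref{eq:H} once for each literal, with the same terminal $a$ and
with
\[\alpha_1=\frac1{1+\epsilon_1\mu_1},\qquad
\alpha_2=\frac{1+\mu_2t}{1+\epsilon_2\mu_2}.\]
The constant terms cancel. With $\theta_j=4\epsilon_j\mu_j\alpha_j^2$ we
get
\[H_1=\gamma_1K_a+\theta_1g_1,\qquad H_2=\gamma_2(K_a-t)+\theta_2g_2.\]
Since $K_a(K_a-t)=0$, the product $H_1H_2$ has the form $F_0+F_1K_a$ with
\[F_1=\rho_1g_1+\rho_2g_2,\qquad
\rho_1=\theta_1\gamma_2,\quad\rho_2=\theta_2\gamma_1.\]
By Lemma~\ref{lem:eliminate}(b), we can realize $F_1$.

Choose $\mu_2$ with
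$\mu_2(1+\epsilon_2\mu_2)(1+\mu_2t)(2+\mu_2t)\neq0$. Then $\rho_2/\rho_1$
is a nonzero constant times $(2+\mu_1t)(1+\epsilon_1\mu_1)^2$, a
nonconstant polynomial in $\mu_1$. Choose $\mu_1\neq0$ so that its value
is neither $0$ nor $-1$. Now $\rho_1$, $\rho_2$, and $\rho_1+\rho_2$ are
all nonzero. Using (a), multiply by $\rho_2/(\rho_1+\rho_2)$ where
$g_1=1$, and by $\rho_1/(\rho_1+\rho_2)$ where $g_2=1$. The result is $0$
if $g_1=g_2=0$, and $\rho_1\rho_2/(\rho_1+\rho_2)$ in the other three
cases.
\end{proof}

To turn a gadget $\Gamma$ into an instance, give each terminal the weight
$1-t$ and attach to it an unlooped leaf of weight $-1$. Call the
resulting weighted graph the \emph{closure} $\overline\Gamma$. For a
quadratic form $Q$ on $\F^X$, put
\[\lambda(Q)=\sum_N(-1)^{\langle Q,N\rangle}\,t^{\nul(N)},\]
where $N$ runs over the symmetric $X\times X$ matrices. From now on
$|X|=k$ and $D=k(k+1)/2$.

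\begin{lem}[Closure]
\label{lem:closure}
If $[\Gamma]=F\in\cG(X)$, then
$C(\overline\Gamma)=(1-t)^k\,2^{-D}\sum_QF(Q)\lambda(Q)$.
\end{lem}

\begin{proof}
Let $p$ be the leaf at a terminal $a$, and let $A$ contain neither of
them. Adding $p$ to $A$ raises the nullity by one, and adding both $a$
and $p$ leaves it unchanged. So the terms of $A$, $A\cup\{p\}$, and
$A\cup\{a,p\}$ add up to a multiple of $1-t-(1-t)=0$. Applying this to
one terminal after another leaves only the sets that contain $X$ and none
of the new leaves. Hence
\[C(\overline\Gamma)=(1-t)^k\sum_{A\subs V(\Gamma)\setminus X}x_A
t^{\nul(M(A))}.\]
Absorbing all terminals is a linear map that sends $[M(A)]$ to
$t^{\nul(M(A))}$ and $T_N$ to $t^{\nul(N)}$. The last sum thus equals
$\sum_NF_Nt^{\nul(N)}$. Now substitute
$F_N=2^{-D}\sum_QF(Q)(-1)^{\langle Q,N\rangle}$.
\end{proof}

\subsection{Simulating Formulas}

\begin{lem}
\label{lem:formula}
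Let $\Psi$ be a Boolean formula with binary gates whose inputs are bits
$Q(w)$, $w\in\F^k$. In time $\poly(k,|\Psi|)$ we can construct a weighted
graph $G$ with $O(k+|\Psi|)$ vertices, a tree decomposition of $G$ of
width $k+O(1)$, and a rational $\rho\neq0$ such that
\[C(G)=\rho\sum_{Q\text{ satisfies }\Psi}\lambda(Q).\]
The weights come from a finite set that depends only on $t$.
\end{lem}

\begin{proof}
Start with $k$ terminals $X$. For each gate, add an auxiliary terminal
$a$ and let the bit $Q(e_a)$ stand for the value of the gate. At most
four clauses of at most three literals each express that a gate is
evaluated correctly. One more clause says that the output is $1$.

For each of these clauses $\ell_1\vee\dots\vee\ell_j$, add a further
auxiliary terminal $a$. By Lemma~\ref{lem:clause}, we can realize the
function $(-1)^{Q(e_a)}$ and the $j$ disjunctions
$(Q(e_a)=0)\vee\neg\ell_i$. Summing their product over the bit $Q(e_a)$
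gives $0$ if all $\ell_i$ are false, and $1$ otherwise.

Glue all these gadgets. The value is a polynomial in the $T_w$ with
$w\in\F^X$ and the $T_a$ with $a$ auxiliary. By
Lemma~\ref{lem:eliminate}(a), eliminating an auxiliary terminal $a$ sums
this polynomial over $T_a=\pm1$ and multiplies it by $(1-t)/2$. We
eliminate all of them. The inputs determine the values of the gates, so
the resulting gadget $\Gamma$ realizes the indicator function of $\Psi$.
The scalar is a product of $O(|\Psi|)$ known nonzero constants. Let
$G=\overline\Gamma$ and apply Lemma~\ref{lem:closure}.

For each gate, form a bag from $X$, the terminals of the gate and of its
children, and the $O(1)$ vertices created for its clauses. Arrange these
bags like the tree of $\Psi$. Each leaf added in the closure gets a bag
of its own together with $X$.
\end{proof}

\subsection{Fourier Coefficients of the Nullity}

To count with Lemma~\ref{lem:formula}, we need many forms on which
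$\lambda$ takes the same nonzero value. Character sums over symmetric
matrices of a given rank have been determined in the theory of
association schemes \cite{Sch}. The case that we need has a short proof
from Lemma~\ref{lem:gauss}. Indeed, for exceptional $t$, that lemma and
the orthogonality of characters give
\begin{equation}
\label{eq:embeddings}
t^k\lambda(Q)=2^D\,|\{s\in\Sigma^k\mid Q_s=Q\}|.
\end{equation}

\begin{lem}
\label{lem:lambda}
Let $k=2h$ and $\bias(Q)=2^h$. Then, as polynomials in $t$,
\[\lambda(Q)=\prod_{m=0}^{h-1}(t-2^m)(t+2^{m+1}).\]
In particular, $\lambda(Q)\neq0$ unless $t$ is exceptional.
\end{lem}

\begin{proof}
Only $N=0$ has nullity $k$, so $\lambda(Q)$ is monic of degree $2h$. Let
$t=\pm2^m$ be exceptional and suppose that $Q_s=Q$. Since $Q$ is
nondegenerate, the map $z\mapsto\sum_az_as_a$ is injective, and hence
$m\ge h$. If $m=h$, this map is bijective and
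$t=\bias(\kappa)=\bias(Q)=2^h$. By \eqref{eq:embeddings}, $\lambda(Q)$
therefore vanishes at $t=2^m$ for $0\le m<h$ and at $t=-2^m$ for
$1\le m\le h$. These are $2h$ distinct roots.
\end{proof}

Let $\cH$ be the set of quadratic forms on $\F^{2h}$ whose restriction to
the first $2l$ coordinates has bias $2^l$ for every $l\le h$. Group the
coordinates into the blocks $\{2l-1,2l\}$. We call a coefficient $q_{ab}$
\emph{free} if $a$ and $b$ lie in different blocks. There are $2h(h-1)$
free coefficients.

\begin{lem}
\label{lem:free}
Every assignment to the free coefficients extends to exactly $3^h$ forms
in $\cH$.
\end{lem}

\begin{proof}
We choose the three remaining coefficients of each block in turn. Suppose
that the restriction to the space $W$ of the first $2l-2$ coordinates is
fixed and has bias $2^{l-1}$. It is nondegenerate, so there are unique
$w,w'\in W$ such that $e_{2l-1}+w$ and $e_{2l}+w'$ are orthogonal to $W$.
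They do not depend on the three coefficients of block $l$. As these vary,
the restriction of $Q$ to the plane spanned by the two vectors runs once
through all eight quadratic forms on a plane. Exactly three of them have
bias $2$, namely those with a single nonzero value. As the bias is
multiplicative, these are the admissible choices.
\end{proof}

\subsection{Optimality of the Running Times}

\begin{thm}
\label{thm:lower}
Fix rationals $u\neq0$ and $v$ with $t=v/u\neq1$. Suppose that for some
$\eps>0$ we can evaluate $C(G)$ at these values of $u$ and $v$, given
$G$, a tree decomposition of width $k$, rational weights $x_a$ of bounded
bit length, and $y_a=0$, in time
\begin{enumerate}
\item[(a)] $2^{(1/2-\eps)k^2}n^{O(1)}$, if $t$ is not exceptional;
\item[(b)] $(t^2-\eps)^k\,n^{O(1)}$, if $t$ is exceptional.
\end{enumerate}
Then, for some $\delta>0$, the satisfying assignments of every Boolean
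formula $\psi$ with $N$ variables can be counted in time
$2^{(1-\delta)N}|\psi|^{O(1)}$.
\end{thm}

\begin{proof}
We may assume $\eps<1/2$. Write $\#\psi$ for the number of satisfying
assignments. Adding dummy variables multiplies it by a known power of
two, so we do this freely. Each coefficient $q_{ab}$ is a sum of at most
three bits $Q(w)$ and can thus be used as an input in
Lemma~\ref{lem:formula}.

(a) Let $h$ be least with $2h(h-1)\ge N$, and put $k=2h=\sqrt{2N}+O(1)$.
Identify the variables of $\psi$ with the free coefficients, and let
\[\Psi=\psi\wedge(Q\in\cH).\]
Membership in $\cH$ is a conjunction of $h$ symmetric functions, each of
at most $2^k$ bits $Q(w)$. Symmetric functions have formulas of
polynomial size, constructible in polynomial time by carry-save addition
\cite{Weg}. Hence $|\Psi|=O(|\psi|)+2^{O(k)}$. By
Lemmas~\ref{lem:formula}, \ref{lem:lambda}, and \ref{lem:free}, we obtain
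a graph with
\[C(G)=\rho\cdot3^h\prod_{m=0}^{h-1}(t-2^m)(t+2^{m+1})\cdot\#\psi,\]
and the factor in front of $\#\psi$ is known and nonzero. One evaluation
thus yields $\#\psi$. It takes time
\[2^{(1/2-\eps)(k+O(1))^2}\bigl(|\psi|+2^k\bigr)^{O(1)}
\le 2^{(1-2\eps)N+O(\sqrt N)}|\psi|^{O(1)}.\]

(b) Let $t=\pm2^m$ with $m\ge1$, and put $k=2m+\lceil N/(2m)\rceil$.
Identify the variables of $\psi$ with the coefficients $q_{ab}$ for
$a\le2m<b$. Let $\Psi$ say that $\psi$ holds and that the restriction of
$Q$ to the first $2m$ coordinates is $\kappa$. By Lemma~\ref{lem:formula}
and \eqref{eq:embeddings}, $C(G)$ is a known nonzero multiple of the
number of $s\in\Sigma^k$ for which $Q_s$ satisfies $\Psi$.

As $\kappa$ is nondegenerate, the condition on the restriction says that
$s_1,\ldots,s_{2m}$ is the image of the standard basis under an isometry
of $(\Sigma,\kappa)$. The number of such images is a positive constant.
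For each of them and each $b>2m$, the map
$s_b\mapsto(\kappa(s_a,s_b))_{a\le2m}=(q_{ab})_{a\le 2m}$ is a bijection
from $\Sigma$ to $\F^{2m}$. So the number of tuples is this constant
times $\#\psi$. The evaluation takes time
$(2^{2m}-\eps)^{N/(2m)+O(1)}|\psi|^{O(1)}$, as required.
\end{proof}

The weights can be removed with the comb construction of Bläser and
Hoffmann \cite{BH08}.

\begin{cor}
\label{cor:unweighted}
If moreover $v\notin\{-1,-2,-u^2\}$, the conclusion of
Theorem~\ref{thm:lower} already follows from an algorithm that evaluates
$q(G;u+1,v+1)$ within the stated time on unweighted graphs with loops.
\end{cor}

\begin{proof}
We return to the original values of $u$ and $v$. Attach $j$ unlooped
leaves to a vertex $a$ of an unweighted graph. If $a$ is not chosen, the
leaves contribute the factor $(1+v)^j$. Choosing $a$ and $i\ge1$ leaves
has the effect of not choosing $a$, times $u^2v^{i-1}$. Altogether, the
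leaves multiply the terms with $a\notin A$ by
\[\pi_j=(1+v)^j+u^2\sum_{i=1}^j\binom jiv^{i-1}
=1+(v+u^2)\sum_{i=0}^{j-1}(1+v)^i,\]
and they do not change the other terms. By our assumption on $v$, the
numbers $\pi_0,\pi_1,\ldots$ are distinct.

Let $G$ be a graph from Lemma~\ref{lem:formula}, with its vertices of
weight zero removed. It has a constant number $g$ of distinct weights
$\alpha_1,\ldots,\alpha_g$. Let $j(a)$ be the index of the weight of $a$,
and put
\[P(z_1,\ldots,z_g)=\sum_{A\subs V}u^{\rk(G[A])}v^{\nul(G[A])}
\prod_{a\notin A}z_{j(a)}.\]
Then $C(G)=x_V\,P(1/\alpha_1,\ldots,1/\alpha_g)$. By attaching leaves, we
can evaluate $P$ on the grid $\{\pi_0,\ldots,\pi_n\}^g$ with $(n+1)^g$
calls to the algorithm for $q$. These graphs have $O(n^2)$ vertices and
tree decompositions of the same width. Interpolation recovers $P$.
\end{proof}

Our last bound needs no hypothesis. It concerns the rank of a connection
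matrix in the sense of \cite{FLS}. Call a map from gadgets with $k$
terminals to vectors a \emph{linear table} if, for each gadget $\Gamma'$,
the number $C(\overline{\Gamma\cup\Gamma'})$ is a linear function of the
vector of $\Gamma$. Here $\Gamma\cup\Gamma'$ denotes the glued gadget.
Both our tables and those of \cite{BH11} are of this kind.

\begin{thm}
\label{thm:rank}
If $t$ is not exceptional and $k$ is even, every linear table for $k$
terminals has at least $2^{k^2/2-k}$ entries.
\end{thm}

\begin{proof}
For $Q\in\cH$, build a gadget $\Gamma_Q$ as follows. For each of the $D$
vectors $w$ with one or two nonzero entries, take a looped vertex of
weight $(-1)^{Q(w)}$ whose neighborhood is the support of $w$. These $D$
bits determine $Q$. So $[\Gamma_Q]=\prod_w(1+(-1)^{Q(w)}T_w)$ is $2^D$
times the indicator function of $Q$. By Lemma~\ref{lem:closure},
$C(\overline{\Gamma_Q\cup\Gamma_{Q'}})$ is zero for $Q\neq Q'$ and equals
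$(1-t)^k2^D\lambda(Q)$ for $Q=Q'$. The latter is nonzero by
Lemma~\ref{lem:lambda}. Hence the vectors of the gadgets $\Gamma_Q$ are
linearly independent. By Lemma~\ref{lem:free}, there are
$3^{k/2}2^{k^2/2-k}$ of them.
\end{proof}

\section{Further Questions}
\label{sec:open}

For rank decompositions we have not determined the best constant in front
of $k^2$. Theorem~\ref{thm:rw} gives $1$. Since rankwidth exceeds
treewidth by at most one \cite{Oum}, Theorem~\ref{thm:lower} speaks
against any value below $1/2$. A join in a rank decomposition can compose
symplectic maps, and this operation is not commutative. Can fast matrix
multiplication take over the role of Lemma~\ref{lem:product} there?

Our gadgets use loops in an essential way, and
Corollary~\ref{cor:unweighted} leaves out three curves. It would be
interesting to extend the classification to simple graphs and to all
points of the unweighted polynomial. On simple graphs with $y_a=0$ all
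ranks are even, so the ratio $-1$ becomes as easy as the ratio $1$. Is
this the only change?

\begin{thebibliography}{99}
\small

\bibitem{AH} M.~Aigner and H.~van der Holst. Interlace polynomials.
\emph{Linear Algebra Appl.} 377 (2004), 11--30.

\bibitem{ABS1} R.~Arratia, B.~Bollobás, and G.~B. Sorkin. The interlace
polynomial of a graph. \emph{J. Combin. Theory Ser. B} 92 (2004),
199--233.

\bibitem{ABS2} R.~Arratia, B.~Bollobás, and G.~B. Sorkin. A two-variable
interlace polynomial. \emph{Combinatorica} 24 (2004), 567--584.

\bibitem{BKN} B.~Bergougnoux, T.~Korhonen, and J.~Nederlof. Tight lower
bounds for problems parameterized by rank-width. \emph{STACS 2023}.

\bibitem{BHKK} A.~Björklund, T.~Husfeldt, P.~Kaski, and M.~Koivisto.
Fourier meets Möbius: fast subset convolution. \emph{STOC 2007}.

\bibitem{BH08} M.~Bläser and C.~Hoffmann. On the complexity of the
interlace polynomial. \emph{STACS 2008}, 97--108. arXiv:0707.4565.

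\bibitem{BH11} M.~Bläser and C.~Hoffmann. Fast evaluation of interlace
polynomials on graphs of bounded treewidth. \emph{Algorithmica} 61
(2011), 3--35. arXiv:0902.1693.

\bibitem{Bou87} A.~Bouchet. Isotropic systems. \emph{European J. Combin.}
8 (1987), 231--244.

\bibitem{Bou05} A.~Bouchet. Graph polynomials derived from Tutte--Martin
polynomials. \emph{Discrete Math.} 302 (2005), 32--38.

\bibitem{Cla} Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT.
Preprint, October 2026.

\bibitem{Cou} B.~Courcelle. A multivariate interlace polynomial and its
computation for graphs of bounded clique-width. \emph{Electron. J.
Combin.} 15 (2008), R69.

\bibitem{CFK} M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov,
D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized
Algorithms}. Springer, 2015.

\bibitem{FLS} M.~Freedman, L.~Lovász, and A.~Schrijver. Reflection
positivity, rank connectivity, and homomorphism of graphs. \emph{J. Amer.
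Math. Soc.} 20 (2007), 37--51.

\bibitem{GMO} J.~Greilhuber, D.~Marx, G.~Osipov, M.~Piecyk,
P.~Rz\k{a}\.zewski, and S.~\v{Z}ivn\'y. Tight algorithms for conservative
finite-valued CSPs parameterized by treewidth. arXiv:2611.16729, 2026.

\bibitem{Mal} M.~E. Malandro. Fast Fourier transforms for finite inverse
semigroups. \emph{J. Algebra} 324 (2010), 282--312.

\bibitem{MN} I.~Mannens and J.~Nederlof. A fine-grained classification of
the complexity of evaluating the Tutte polynomial on integer points
parameterized by treewidth and cutwidth. arXiv:2307.01046, 2023.

\bibitem{OAI} OpenAI. The exponential time hypothesis is false. Preprint,
October 2026.

\bibitem{Oum} S.~Oum. Rank-width is less than or equal to branch-width.
\emph{J. Graph Theory} 57 (2008), 239--244.

\bibitem{OS} S.~Oum and P.~Seymour. Approximating clique-width and
branch-width. \emph{J. Combin. Theory Ser. B} 96 (2006), 514--528.

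\bibitem{PW1} S.~A. Perles and O.~Weinstein. A fast algorithm for
subspace convolution. arXiv:2611.13134, 2026.

\bibitem{PW2} S.~A. Perles and O.~Weinstein. Efficient algorithms for
minrank and index coding for low-treewidth graphs. arXiv:2612.09939,
2026.

\bibitem{RP} C.~Riera and M.~G. Parker. One and two-variable interlace
polynomials: a spectral interpretation. In \emph{Coding and
Cryptography}, LNCS 3969, Springer, 2006.

\bibitem{Sch} K.-U. Schmidt. Quadratic and symmetric bilinear forms over
finite fields and their association schemes. \emph{Algebr. Comb.} 3
(2020), 161--189.

\bibitem{Weg} I.~Wegener. \emph{The Complexity of Boolean Functions}.
Wiley--Teubner, 1987.

\end{thebibliography}

\end{document}
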